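\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact Rogue Wave Statistics of Interacting Coherent Structures at Any Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rogue wave probabilities have recently been linked to the amplitude distribution of sparse, independent wave packets. We derive the exact form of this link for the focusing nonlinear Schr\"odinger equation, with all interactions retained and no sparsity assumption. For every finite-gap wave field with random phases, and for soliton gases of any density and velocity spread, the characteristic function of the envelope is an explicit determinant of the nonlinear spectrum. A law of independent packets is its low-density limit. At maximal density, every soliton condensate whose spectrum is connected to its mirror image obeys the Rayleigh law exactly, and this law yields a sharp bound for all fields with spectrum in the same region. The far tail of a gas is Gaussian, with a rate fixed by the half-plane capacity of its spectral support. The results contain no fitted parameters and apply to envelope models in hydrodynamics, optics, and cold gases.
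\end{abstract}

\maketitle

Rogue waves (RWs) are waves more than twice as high as the significant wave height $H_s$. They are a hazard at sea and have counterparts in optics and other dispersive media~\cite{Dudley}. Linear theory assigns them the Rayleigh probability, which can be far too small once modulational instability (MI) develops. Weakly nonlinear theory corrects the low moments~\cite{Janssen}. Large deviation theory reaches the tail by numerical optimization~\cite{Dematteis} or, rigorously, at weak nonlinearity~\cite{Garrido}. A general formula for the strongly nonlinear stationary state has been missing.

A description in terms of coherent structures was put forward by He, Chabchoub, and Wang~\cite{He}. They decomposed flume records into soliton-like packets and proposed the exceedance law
\begin{equation}\label{eq:he}
P(>H)\approx 1-F_A(H),
\end{equation}
where $F_A$ is the distribution of packet amplitudes, found to be log-normal. The argument requires sparse and independent packets, and their nonlinear interactions were left open.

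The inverse scattering transform (IST) offers a setting in which those interactions are exact: finite-gap solutions with random phases, and the soliton gases obtained as their limits~\cite{ElTovbis,TovbisWang}. The problem of finding their amplitude distribution was raised in Refs.~\cite{BET,BTdir}. The mean intensity~\cite{BET}, the maximal amplitude~\cite{BTmax}, and the kurtosis of a gas~\cite{Congy24} are known. The closest result is due to Congy and El~\cite{CongyEl}, who obtained a full distribution, in very good agreement with simulations, for a class of bound-state gases, in which all solitons have the same velocity. Their derivation assumes that the distribution is linear in the density of states (DOS). It also takes as input the Rayleigh law observed numerically in the late stage of MI~\cite{AZ,Gelash19}. For the defocusing equation, the intensity distribution has been derived as a classical limit of quantum results~\cite{DelVecchio}.

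In this Letter, we determine the amplitude distribution of every random-phase finite-gap solution of the focusing equation and pass to soliton gases of any density, including moving solitons. This replaces Eq.~\eqref{eq:he} by an exact law. We then prove the Rayleigh law for a large family of soliton condensates, a sharp bound on RW probabilities, and the exact exponent of the far tail. The proofs are given in the Supplemental Material.

The complex envelope obeys the nonlinear Schr\"odinger equation (NLS)
\begin{equation}
i\psi_t+\psi_{xx}+2|\psi|^2\psi=0 .
\end{equation}
In a flume, $x$ is the scaled retarded time and $t$ the scaled fetch. For a narrow-band sea the wave height is $H=2|\psi|$, the surface variance is $\sigma^2=\av{|\psi|^2}/2$, and $H_s=4\sigma$. A finite-gap solution is specified by $N$ distinct branch points $E_j$ in the upper half-plane and by $N$ phases, one of which is the overall phase~\cite{BBEIM}. Independent uniform phases give a random solution that is stationary in $x$ and $t$. Its characteristic function is
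\begin{equation}
\chi(k)=\av{e^{ik\RE\psi}}=\av{J_0(k|\psi|)},
\end{equation}
and at every continuity point the exceedance probability follows by Hankel inversion,
\begin{equation}\label{eq:inv}
P(|\psi|>h)=1-h\int_0^\infty J_1(kh)\,\chi(k)\,dk .
\end{equation}

Let $y^2=\prod_j(z-E_j)(z-\bar E_j)$, with $y\sim z^N$ at infinity. We cut the plane along disjoint arcs from $\bar E_j$ to $E_j$, symmetric about the real axis, and let $\alpha_j$ be a loop around the $j$-th cut. For each entire function $F$ there is a unique $W_F$, holomorphic in the cut plane, such that $yW_F'$ is entire and $W_F-F\to0$ at infinity. For $F=z$ it is the quasimomentum. Integration over a large circle defines the symmetric form
\begin{equation}\label{eq:D}
D(F,\tilde F)=\frac1{2\pi i}\oint W_F\,d\tilde F .
\end{equation}

\textbf{Theorem 1.} \emph{For every finite-gap spectrum,}
\begin{gather}
\chi(k)=e^{k\sum_j\RE E_j}\,\frac{\Delta(k)}{\Delta(0)},\label{eq:det}\\
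\Delta(k)=\det\Big[\oint_{\alpha_j}z^{l-1}e^{-kz}\frac{dz}{y}\Big]_{j,l=1}^N .\nonumber
\end{gather}
\emph{Equivalently, with $e_s(z)=(e^{sz}-1)/s$,}
\begin{gather}
\chi(k)=\det(1-L)_{L^2(0,k)},\label{eq:fred}\\
L(s,s')=s\,D(e_s,e_{-s'}).\nonumber
\end{gather}

For a plane wave of amplitude $a$, Eq.~\eqref{eq:det} gives $J_0(ka)$. In general it is the nonlinear counterpart of Kluyver's product $\prod_jJ_0(ka_j)$ for a sum of random-phase waves~\cite{Kluyver}. Its proof uses separated variables, a method of computing averages that goes back to Ref.~\cite{FFM} and was applied to exponential fields in Refs.~\cite{Smirnov,Lukyanov}.

Expanding Eq.~\eqref{eq:fred} in $k$ gives all moments of the intensity. With $D_{ml}=D(z^m,z^l)$,
\begin{align}
\av{|\psi|^2}&=2D_{11},\qquad \av{|\psi|^4}=4D_{22}-\tfrac{16}{3}D_{13},\nonumber\\
\av{|\psi|^6}&=\tfrac{32}{5}D_{15}-16D_{24}+\tfrac{32}{3}D_{33}\nonumber\\
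&\quad+8(D_{11}D_{22}-D_{12}^2).\label{eq:mom}
\end{align}

We next turn to ensembles of solitons. An eigenvalue $\lambda=\xi+i\eta$ represents a soliton of amplitude $A=2\eta$ and velocity $-4\xi$. Following Ref.~\cite{ElTovbis}, a gas is the limit $n\to\infty$ of the fields with branch points
\begin{equation}
\lambda_j\pm\delta_j,\qquad |\delta_j|=e^{-n\nu(\lambda_j)},\qquad j=1,\dots,n .
\end{equation}
The $\lambda_j$ lie in a compact set $\Gamma$ of the closed upper half-plane, on which $\nu$ is continuous and positive. Their empirical distribution tends to a probability measure $\varphi$ with no mass on the real axis. We make two regularity assumptions, both met by evenly spaced points on smooth curves or regions. First, a disc of radius $r$ contains at most $1+Cnr$ of the points $\lambda_j,\bar\lambda_j$. Second, a disc of radius $r\le1$ centered on $\Gamma$ has $\varphi$-measure at least $cr^2$. Here and below, $c$ and $C$ denote positive constants. Let $\cG$ be the operator on $L^2(\varphi)$ whose kernel is the soliton interaction
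\begin{equation}
G(\lambda,\lambda')=\ln\left|\frac{\lambda-\bar\lambda'}{\lambda-\lambda'}\right| .
\end{equation}
The DOS, which counts solitons per unit length, is $df=[(\nu+\cG)^{-1}\eta]\,d\varphi$~\cite{ElTovbis}.

\textbf{Theorem 2.} \emph{As $n\to\infty$, the distribution of $\psi$ converges together with all its moments. The limit is given by Eq.~\eqref{eq:fred} with}
\begin{gather}
L(s,s')=2s\int b_s\,(\nu+\cG)^{-1}b_{-s'}\,d\varphi,\label{eq:gas}\\
b_s(\lambda)=e^{s\xi}\,\frac{\sin s\eta}{s}.\nonumber
\end{gather}

Equations~\eqref{eq:inv}, \eqref{eq:fred}, and \eqref{eq:gas} are the exact replacement for Eq.~\eqref{eq:he}. If $\Gamma$ avoids the real axis, a gas with $\rho$ solitons per unit length and eigenvalue distribution $\varphi$ corresponds to $\nu=\eta/\rho-\cG1$. The only inputs are then $\rho$ and the joint distribution of soliton amplitudes and velocities. As $\rho\to0$ at fixed $h>0$, we obtain
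\begin{equation}\label{eq:dilute}
P(|\psi|>h)=\rho\int_h^\infty\frac2A\operatorname{arcosh}\frac Ah\;dF_A(A)+o(\rho).
\end{equation}
Each soliton is weighted by the length over which it exceeds $h$. Counting each soliton once instead gives a rule of the form~\eqref{eq:he}. The picture of independent packets is thus the first order in the density.

For a gas, the first line of Eq.~\eqref{eq:mom} recovers the kurtosis formula of Ref.~\cite{Congy24}. The sixth moment shows that the distribution is not linear in the DOS, even for bound states. The ratio $\av{|\psi|^6}/\int\eta^5df$ tends to $512/15$ in a dilute bound-state gas and equals $576/15$ in the condensate that models MI. The linear relation of Ref.~\cite{CongyEl} always gives the second value, so it cannot be extended to all densities.

The densest gas on a given $\Gamma$ is the soliton condensate~\cite{ElTovbis}, which we define as the limit $\max\nu\to0$ of Theorem~2. Call a set $K$ a \emph{hull} if it is compact, connected, symmetric about the real axis, and has connected complement. Its exterior is mapped conformally onto the exterior of a real segment by
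\begin{equation}\label{eq:g}
g(z)=z+\cC(K)/z+O(z^{-2}).
\end{equation}
The coefficient $\cC(K)$ is the half-plane capacity~\cite{Lawler}. It equals $a^2/2$ for the segment $[-ia,ia]$ and $R^2$ for a disc of radius $R$.

\textbf{Theorem 3.} \emph{(a) If a hull $K$ contains all the $E_j$, or the support $\Gamma$ of a gas, then for all real $\kappa$}
\begin{equation}\label{eq:bound}
\av{I_0(\kappa|\psi|)}\le e^{\kappa^2\cC(K)/2}.
\end{equation}
\emph{(b) Let $\Gamma\cup\bar\Gamma$ be connected, and let $K$ be this set with its holes filled. The condensate on $\Gamma$ attains equality in Eq.~\eqref{eq:bound}, and}
\begin{equation}\label{eq:ray}
P(|\psi|>h)=e^{-h^2/2\cC(K)}\qquad\text{for all } h\ge0 .
\end{equation}

For $\Gamma=[0,ia]$, part (b) proves the Rayleigh law that was found numerically for this condensate~\cite{Gelash19} and assumed in Ref.~\cite{CongyEl}. It also covers condensates of moving solitons, such as the circular one, whose kurtosis was known to take the Rayleigh value~\cite{Congy24}. At order $\kappa^2$, part (a) reduces to a bound on the mean intensity due to Bertola and Tovbis~\cite{BTdir}. The full inequality bounds RW probabilities. Markov's inequality with $\kappa=h/\cC$, where $\cC=\cC(K)$, gives
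\begin{equation}
P(|\psi|>h)\le\frac{e^{h^2/2\cC}}{I_0(h^2/\cC)}
\end{equation}
at every height and for any number of modes. For large $h$ the right side exceeds the Rayleigh law~\eqref{eq:ray} only by the factor $h\sqrt{2\pi/\cC}$.

The capacity also sets the far tail below condensate density. Let $\cE(\mu)=\iint G\,d\mu\,d\mu$ and
\begin{equation}\label{eq:cap}
\cC(\Gamma)=2\sup_{\mu}\Big[2\int\eta\,d\mu-\cE(\mu)\Big],
\end{equation}
where $\mu$ runs over positive measures of finite energy on the nonreal part of $\Gamma$. This is the surface variance of the condensate on $\Gamma$, the largest of any gas with that support~\cite{KT,BTdir}. In the setting of Theorem~3(b) it equals $\cC(K)$.

\textbf{Theorem 4.} \emph{Suppose that $\Gamma$ avoids the real axis, or that $\Gamma\cup\bar\Gamma$ is connected. For every gas of Theorem~2,}
\begin{equation}\label{eq:tail}
\lim_{h\to\infty}\frac{\ln P(|\psi|>h)}{h^2}=-\frac1{2\cC(\Gamma)} .
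\end{equation}

In terms of wave heights this reads
\begin{equation}\label{eq:tailH}
\ln P(>H)\sim-2\,\frac{\sigma^2}{\cC(\Gamma)}\Big(\frac H{H_s}\Big)^2 .
\end{equation}
The Rayleigh exponent is multiplied by the filling factor $\sigma^2/\cC(\Gamma)<1$. This quantifies the link between sparsity and heavy tails proposed in Ref.~\cite{He} and seen in simulations of rarefied gases~\cite{GA}. The far tail, however, is produced by collisions of many solitons. It extends beyond the largest soliton amplitude, where Eq.~\eqref{eq:he} vanishes. At fixed $\Gamma$, the rate~\eqref{eq:tail} depends neither on the density nor on the shape of $F_A$.

As an example, let $\varphi$ be uniform on the semicircle $\lambda=Re^{i\theta}$ and let $\nu$ be constant. Since $\cG\sin m\theta=m^{-1}\sin m\theta$, the matrix $D_{ml}$ is diagonal, with $D_{mm}=mR^{2m}/(1+m\nu)$. The filling factor is $1/(1+\nu)$, and $\av{|\psi|^4}/\av{|\psi|^2}^2=2(1+\nu)^2/(1+2\nu)$. This family interpolates between a Rayleigh sea at $\nu=0$ and a sparse, heavy-tailed one at large $\nu$.

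In summary, the wave height distribution of a random-phase NLS field is determined by an explicit determinant of its nonlinear spectrum. Independent packets and the Rayleigh law are its two extreme limits. The results concern the NLS, so bound harmonics and breaking are excluded, and breaking will cut off the tail~\eqref{eq:tailH} in water. Uniform phases define the ensemble, and we do not prove that given initial data relax to it. The spectrum is bounded, so a log-normal amplitude law must be truncated. Finally, our amplitudes come from IST eigenvalues, whereas those of Ref.~\cite{He} come from fitted templates. A comparison with flume data would require the nonlinear spectrum of the records and has not been made here.

\clearpage
\appendix
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\section*{Supplemental Material}

\section*{Average over the Phase Torus}

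In this section we prove Eq.~\eqref{eq:det}. We use the standard polynomial description of finite-gap solutions~\cite{Previato,BBEIM}. The $N$-dimensional phase torus $\mathbb T$ consists of the triples $\mathbf S=(S_1,S_2,S_3)$ of real polynomials with
\begin{equation}
S_3=z^N+\dots,\qquad S_1+iS_2=\psi z^{N-1}+\dots,\qquad S_1^2+S_2^2+S_3^2=y^2 .
\end{equation}
Translations of the phases are generated by commuting vector fields $X_1,\dots,X_N$, given by
\begin{equation}\label{S:flow}
X(\zeta)\,\mathbf S(z)=\frac{\mathbf S(\zeta)\times\mathbf S(z)}{z-\zeta},\qquad X(\zeta)=\sum_{m=1}^N\zeta^{m-1}X_m .
\end{equation}

\emph{Separated variables.} Let $z_1,\dots,z_N$ be the zeros of $w=S_3+iS_1$. Comparing coefficients of $z^{N-1}$ gives
\begin{equation}\label{S:trace}
\sum_jz_j=\sum_j\RE E_j-i\RE\psi .
\end{equation}
Since $w$ divides $y^2-S_2^2$, the points $(z_j,y_j)$ with $y_j=S_2(z_j)$ lie on the affine curve $\mathcal R$ of $y$. Complex pairs $(w,S_2)$ with this divisibility property give Mumford's holomorphic parametrization of an open subset of the symmetric power $\mathrm{Sym}^N\mathcal R$~\cite{Mumford}. For entire $\phi$,
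\begin{equation}
\Omega[\phi]=\sum_j\phi(z_j)\,\frac{dz_j}{y_j}
\end{equation}
is a closed holomorphic one-form on that complex manifold, and so restricts to a smooth closed form on $\mathbb T$. Identities among these forms need only be checked on the dense subset of the complex manifold where the $z_j$ are distinct and $y_j\ne0$.

Equation~\eqref{S:flow} gives $X(\zeta)w(z)=i[S_2(\zeta)w(z)-w(\zeta)S_2(z)]/(z-\zeta)$, and therefore
\begin{equation}
X(\zeta)z_j=-i\,y_j\,\frac{w(\zeta)}{(\zeta-z_j)\,w'(z_j)} .
\end{equation}
By Lagrange interpolation, $\Omega[z^{l-1}](X_m)=-i\delta_{lm}$ for $1\le l,m\le N$. Hence $\bigwedge_l\Omega[z^{l-1}]$ is a nonzero constant multiple of the uniform measure on $\mathbb T$. Moreover,
\begin{equation}\label{S:wedge}
\bigwedge_{l=1}^N\Omega[z^{l-1}e^{-kz}]=e^{-k\sum_jz_j}\bigwedge_{l=1}^N\Omega[z^{l-1}] .
\end{equation}

The integral of a product of $N$ closed one-forms over an $N$-torus is the determinant of their periods on the basic loops. Along the $j$-th loop, the $N$ points together trace a cycle $\beta_j$ on $\mathcal R$, and the period of $\Omega[\phi]$ is $\oint_{\beta_j}\phi\,dz/y$. Equations~\eqref{S:trace} and \eqref{S:wedge} thus give Eq.~\eqref{eq:det} with $\beta_j$ in place of $\alpha_j$.

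\emph{Identification of the cycles.} Consider the real-linear map
\begin{equation}
\Pi:H_1(\mathcal R,\mathbb R)\to\mathbb C^N,\qquad \Pi(\beta)=\Big(\oint_\beta z^{l-1}\frac{dz}{y}\Big)_{l=1}^N .
\end{equation}
It is injective. Indeed, the differentials with $l<N$ span the holomorphic differentials of the compactified curve, so a real cycle that they annihilate is a multiple of the loop around infinity. On that loop the period with $l=N$ is $2\pi i$.

The loops $\alpha_j$ are independent, since $N-1$ of them are standard $a$-cycles and their total sum is the loop around infinity. Complex conjugation reverses each of them, so $\Pi(\alpha_j)\in i\mathbb R^N$. These vectors therefore form a basis of $i\mathbb R^N$, and in particular $\Delta(0)\neq0$. The forms $i\Omega[z^{l-1}]$ are real on $\mathbb T$, so $\Pi(\beta_j)\in i\mathbb R^N$ as well. By injectivity, the $\beta_j$ are linear combinations of the $\alpha_j$. The determinant of this change of basis does not depend on $k$ and cancels in the ratio, which proves Eq.~\eqref{eq:det}.

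\section*{Reduction to a Fredholm Determinant}

\emph{The forms $D$ and $D_K$.} To construct $W_F$, take the nonnegative powers in the Laurent series of $yF'$ outside a large disc. Add the polynomial of degree below $N$ that makes the sum $\phi$ satisfy $\oint_{\alpha_j}\phi\,dz/y=0$ for all $j$, which is possible because $\Delta(0)\ne0$. Then $\phi/y-F'=O(z^{-2})$, and $W_F$ is a primitive of $\phi/y$. For two solutions, the functions $\phi$ differ by a polynomial of degree below $N$ with zero periods, so $W_F$ is unique. Since $W_F'$ changes sign across the $j$-th cut, the boundary values on that cut obey
\begin{equation}\label{S:jump}
W_{F}^{+}+W_{F}^{-}=2W_F(E_j)=2W_F(\bar E_j).
\end{equation}

There is a parallel construction for a hull $K$. Let $\Phi$ consist of the nonnegative powers in the Laurent series of $F\circ g^{-1}$. It is the unique entire function for which $W_F^K=\Phi\circ g$ satisfies $W_F^K-F\to0$ at infinity. We define $D_K$ and $L_K$ by Eqs.~\eqref{eq:D} and \eqref{eq:fred} with $W^K_F$ in place of $W_F$.

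In both constructions $F\mapsto W_F$ is linear and continuous for locally uniform convergence, and it preserves reality on the real axis. In both, $\oint W_F\,dW_{\tilde F}=0$. For a hull this is Cauchy's theorem in the variable $g$. For the cut plane it holds because $[W_F-W_F(E_j)]W'_{\tilde F}$ is holomorphic across the $j$-th cut. Writing each $W$ as its entire part plus its decaying part, this identity becomes $D(F,\tilde F)=D(\tilde F,F)$.

\textbf{Lemma 1.} \emph{In either construction, let $k>0$ be small and suppose that for some entire $F$}
\begin{equation}\label{S:BA}
W_F'=e^{-kz}[1+\gamma(z)],\qquad \gamma(z)=\gamma_1/z+O(z^{-2}).
\end{equation}
\emph{Then $\partial_k\ln\det(1-L)_{L^2(0,k)}=\gamma_1$.}

\emph{Proof.} Put
\begin{equation}\label{S:m}
m(s)=\frac1{2\pi i}\oint e^{sz}dW_F=\frac1{2\pi i}\oint e^{(s-k)z}\gamma(z)\,dz ,
\end{equation}
so that $m(k)=\gamma_1$. The function $F'$ is the entire part of $W_F'$. For $z$ inside the circle we have $\oint\gamma(\zeta)\,d\zeta/(\zeta-z)=0$, and hence
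\begin{equation}
F'(z)=e^{-kz}+\frac1{2\pi i}\oint\gamma(\zeta)\,\frac{e^{-k\zeta}-e^{-kz}}{\zeta-z}\,d\zeta=e^{-kz}-\int_0^km(s)\,e^{-sz}ds .
\end{equation}
Thus $F=e_{-k}-\int_0^km(s)\,e_{-s}\,ds$ up to a constant. Integration by parts in Eq.~\eqref{S:m} gives $m(s)=-sD(F,e_s)$, that is,
\begin{equation}
m(s)=-L(s,k)+\int_0^kL(s,s')\,m(s')\,ds' .
\end{equation}
So $m(k)=-[(1-L)^{-1}L](k,k)$. This is the logarithmic derivative of the Fredholm determinant with respect to its endpoint. $\square$

\emph{Finite-gap spectra.} For small $k$ we have $\Delta(k)\ne0$. There is then a polynomial $p=z^N+p_1z^{N-1}+\dots$ such that $e^{-kz}p\,dz/y$ has zero periods on all $\alpha_j$. Its primitive equals $W_F$, where $F$ is the entire part of that primitive, and Eq.~\eqref{S:BA} holds with $\gamma_1=p_1+\sum_j\RE E_j$. When $\Delta$ is differentiated column by column, only the last column contributes, and the period conditions give $\Delta'=p_1\Delta$. Hence $\gamma_1=\chi'/\chi$. Both sides of Eq.~\eqref{eq:fred} equal $1$ at $k=0$, so Lemma~1 proves it for small $k$. Both sides are entire in $k$ when the integrals are taken along the segment $[0,k]$. This completes the proof of Theorem~1.

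\emph{Hulls.} The function $-e^{-kg}/k$ is of the form $W_F^K$. Its derivative is $e^{-kz}[1-k\,\cC(K)/z+\dots]$ by Eq.~\eqref{eq:g}. Lemma~1 gives
\begin{equation}\label{S:gauss}
\det(1-L_K)_{L^2(0,k)}=e^{-k^2\cC(K)/2}.
\end{equation}

\section*{Bound by the Half-Plane Capacity}

We prove Theorem~3(a) for finite $N$. Enlarge $K$ to the region bounded by the preimage under $g$ of a thin ellipse around the segment. This raises the capacity by that of the ellipse, which is arbitrarily small. We may therefore assume that $K$ has an analytic boundary and that the cuts are drawn in its interior.

Let $F=\sum F_mz^m$ have real coefficients. In the upper half-plane set $V=\IM W_F$. Set $U=\IM W_F^K$ outside $K$ and $U=0$ on $K$. Both functions vanish on the real axis, and $U$ is continuous. The constant in Eq.~\eqref{S:jump} is real, so $V$ and $\nabla V$ both change sign across each cut. The two sides of a cut therefore cancel in Green's identity. The branch points contribute nothing, since $|\nabla V|=O(|z-E_j|^{-1/2})$. With all integrals restricted to the upper half-plane and the normal pointing out of $K$,
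\begin{equation}
\int_K|\nabla V|^2=\int_{\partial K}V\partial_nV,\qquad
\int_{K^c}|\nabla(U-V)|^2=\int_{\partial K}(V\partial_nU-V\partial_nV).
\end{equation}
The sum is $\int_{\partial K}(V\partial_nU-U\partial_nV)$, and this integral can be moved to a large semicircle. If $W_F-F=\sum_mw_mz^{-m}$, then $D(F,F)=\sum_mmF_mw_m$, and likewise for $D_K$. Orthogonality of the functions $\sin m\theta$ on the semicircle now gives
\begin{equation}\label{S:cmp}
\pi\,[D_K(F,F)-D(F,F)]=\int|\nabla(U-V)|^2\ge0 .
\end{equation}

For $k=i\kappa$ with $\kappa>0$, Eq.~\eqref{eq:fred} becomes
\begin{equation}\label{S:Lam}
\av{I_0(\kappa|\psi|)}=\chi(i\kappa)=\det(1+\Lambda)_{L^2(0,\kappa)},\qquad \Lambda(\tau,\tau')=\sqrt{\tau\tau'}\,D(e_{i\tau},e_{-i\tau'}).
\end{equation}
The operator $\Lambda$ is Hermitian and of trace class. Each value of its quadratic form can be written $D(F+i\tilde F,F-i\tilde F)=D(F,F)+D(\tilde F,\tilde F)$ with real entire $F,\tilde F$. Equation~\eqref{S:cmp} thus gives $\Lambda\le\Lambda_K$, where $\Lambda_K$ is built from $D_K$.

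The eigenvalues of $\Lambda$ depend continuously on $\kappa$ and vanish at $\kappa=0$. None of them reaches $-1$, because $\chi(i\kappa)\ge1$. Hence $0<1+\Lambda\le1+\Lambda_K$, and $\det(1+\Lambda)\le\det(1+\Lambda_K)$. Together with Eq.~\eqref{S:gauss}, this proves Eq.~\eqref{eq:bound}. For a gas, the branch points lie in the enlarged hull once $n$ is large, and the inequality passes to the limit established next.

\section*{Soliton Gas Limit}

For real entire $F,\tilde F$, put $b=\IM F$ and $\tilde b=\IM\tilde F$. We show that
\begin{equation}\label{S:lim}
D(F,\tilde F)\longrightarrow2\int\tilde b\,(\nu+\cG)^{-1}b\,d\varphi\qquad(n\to\infty).
\end{equation}
Limits of this kind were obtained for the mean densities and fluxes in Refs.~\cite{ElTovbis,TovbisWang}. We give a direct proof under our assumptions.

The counting assumption implies that a disc of radius $r$ has $\varphi$-measure at most $Cr$. Hence $\cG$ maps $L^2(\varphi)$ boundedly into the continuous functions on $\Gamma$. It is nonnegative, because $G$ is the Green function of the half-plane. We also need the following fact. The potential $-qG(z,\lambda)$ is the imaginary part of $iq\ln[(z-\lambda)/(z-\bar\lambda)]$, so by Eq.~\eqref{eq:D},
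\begin{equation}\label{S:charge}
\text{a term $-qG(z,\lambda)$ in $\IM(W_F-F)$ contributes $2q\,\tilde b(\lambda)$ to $D(F,\tilde F)$.}
\end{equation}

\emph{Expansion near the bands.} By Eq.~\eqref{S:jump}, $V=\IM W_F$ continues to a single-valued harmonic function on $\mathcal R$ that is odd under exchange of the sheets. We restrict it to the plane cut along the short bands $[\lambda_j-\delta_j,\lambda_j+\delta_j]$ and their mirror images. This does not change $V$ near infinity.

Choose $d=c/n$ so that the discs of radius $2d$ about all $\lambda_j,\bar\lambda_j$ are disjoint. The ratio $\epsilon=\max_j|\delta_j|/d$ is exponentially small in $n$. Let $M$ be the maximum of $|V|$ on the circles $|z-\lambda_j|=d$. The maximum principle on $\mathcal R$ gives $|V|\le M$ inside these circles. Expand $V$ in each annulus $|\delta_l|<|z-\lambda_l|<d$. Let $q_l$ be the coefficient of $\ln|z-\lambda_l|$, and let $R_l$ be the sum of the decaying harmonics. The coefficient of the $m$-th such harmonic is at most $CM|\delta_l|^m$. Liouville's theorem then gives
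\begin{equation}\label{S:rep}
V(z)=b(z)-\sum_lq_lG(z,\lambda_l)+\sum_l[R_l(z)-R_l(\bar z)],\qquad |R_l(z)|\le\frac{CM|\delta_l|}{|z-\lambda_l|},
\end{equation}
where the estimate holds for $|z-\lambda_l|\ge2|\delta_l|$.

Near band $j$ write $z=\lambda_j+\delta_j(\omega+\omega^{-1})/2$. Since $V$ is odd under $\omega\to1/\omega$, its mean on $|\omega|=r$ is exactly $q_j\ln r$. For $r=d/|\delta_j|$ this curve lies within $\epsilon^2d$ of the circle $|z-\lambda_j|=d/2$, near which $|\nabla V|\le CM/d$. Computing the mean on that circle from Eq.~\eqref{S:rep} and comparing, we find
\begin{equation}\label{S:sys}
\sum_l\mathsf G_{jl}\,q_l=b(\lambda_j)+O(n\epsilon M),\qquad
\mathsf G_{jj}=\ln\frac{4\eta_j}{|\delta_j|},\qquad \mathsf G_{jl}=G(\lambda_j,\lambda_l)\quad(l\ne j).
\end{equation}

\emph{Control of the errors.} The Green energy matrix of unit charges spread uniformly on the circles of radius $d$ is nonnegative. It has the same off-diagonal entries as $\mathsf G$, and its diagonal is $\ln(2\eta_j/d)$. Hence $\mathsf G\ge\min_j\ln(2d/|\delta_j|)\ge cn$, and for every vector $v$
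\begin{equation}\label{S:inv}
\|\mathsf G^{-1}v\|_1\le\sqrt n\,\|\mathsf G^{-1}v\|_2\le C\|v\|_\infty .
\end{equation}
It follows that $\|q\|_1\le C(1+n\epsilon M)$. Equation~\eqref{S:rep} gives $M\le C(1+\|q\|_1\ln n+n\epsilon M)$. Together these imply $M=O(\ln n)$, so every error term above is exponentially small. By Eq.~\eqref{S:charge}, $D(F,\tilde F)=2\sum_jq_j\tilde b(\lambda_j)+o(1)$.

\emph{Continuum limit.} The function $u=(\nu+\cG)^{-1}b$ is continuous. Put $q^0_j=u(\lambda_j)/n$. Then
\begin{equation}
(\mathsf Gq^0)_j=\nu(\lambda_j)u(\lambda_j)+\frac1n\sum_{l\ne j}G(\lambda_j,\lambda_l)u(\lambda_l)+O\Big(\frac{\ln n}n\Big).
\end{equation}
By the counting assumption, truncating the logarithms in $G$ at distance $r$ changes both this sum and $\cG u$ by $O(r\ln(1/r))$. For the truncated kernel, the sum converges to the integral uniformly in $j$. Hence $\max_j|(\mathsf Gq^0)_j-b(\lambda_j)|\to0$, and Eq.~\eqref{S:inv} gives $\|q-q^0\|_1\to0$. This proves Eq.~\eqref{S:lim}.

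The same estimates bound $D(F,\tilde F)$, uniformly in $n$, in terms of the maxima of $|F|$ and $|\tilde F|$ on a fixed large disc. Since $\IM e_s=b_s$ for real $s$, the kernels $L$ converge to Eq.~\eqref{eq:gas}. By Vitali's theorem they do so locally uniformly in complex $s,s'$. Hadamard's inequality then gives locally uniform convergence of $\chi$ in complex $k$. This implies convergence in distribution and convergence of all moments, including exponential moments, and proves Theorem~2.

\section*{Dilute Gas and Condensate}

\emph{Dilute gas.} Let $\Gamma$ avoid the real axis and let $\nu=\eta/\rho-\cG1$. Then $(\nu+\cG)^{-1}=\rho/\eta+O(\rho^2)$, so locally uniformly in complex $k$,
\begin{equation}
\frac{1-\chi(k)}\rho\longrightarrow\int d\varphi\int_0^k\frac{2\sin^2s\eta}{s\eta}\,ds=\int d\varphi\int_{\mathbb R}\big[1-J_0(kA\sech Ax)\big]dx,\qquad A=2\eta .
\end{equation}
The equality follows on differentiating in $k$ and using $\int_0^{\pi/2}J_1(a\cos\theta)\,d\theta=(1-\cos a)/a$. Thus $\rho^{-1}\av{|\psi|^{2m}}\to\iint(A\sech Ax)^{2m}dx\,d\varphi$ for every $m\ge1$. The distribution of $|\psi|^2$, weighted by $|\psi|^2/\rho$, therefore has moments that converge to those of a compactly supported measure without atoms. So it converges weakly to that measure. Integrating $|\psi|^{-2}$ over $|\psi|>h$ gives Eq.~\eqref{eq:dilute}.

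\textbf{Lemma 2.} \emph{Let $\mu$ be a positive measure of finite energy on the nonreal part of $\Gamma$. There are bounded functions $u\ge0$, vanishing near the real axis, for which $\cE(u\varphi-\mu)$ is arbitrarily small.}

\emph{Proof.} By dominated convergence we may assume that $\mu$ vanishes near the real axis. Let $\varphi_{\lambda,r}$ be the normalized restriction of $\varphi$ to the disc of radius $r$ about $\lambda$. The measure $\mu_r=\int\varphi_{\lambda,r}\,d\mu(\lambda)$ has a bounded density with respect to $\varphi$. A disc of radius $r'$ has $\varphi_{\lambda,r}$-measure at most $\min(1,Cr'/r^2)$, so the Green potential of $\varphi_{\lambda,r}$ is at most $C\ln(1/r)$ everywhere for small $r$.

Consider the mutual energy of $\varphi_{\lambda,r}$ with $\varphi_{\lambda',r}$, or with a unit mass at $\lambda'$. Treating $|\lambda-\lambda'|\le4r$ and $|\lambda-\lambda'|>4r$ separately, we see that it is at most $C(1+\ln^+|\lambda-\lambda'|^{-1})$. For $\lambda\ne\lambda'$ it tends to $G(\lambda,\lambda')$ as $r\to0$. Dominated convergence gives $\cE(\mu_r-\mu)\to0$. $\square$

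In this construction $\int\eta\,d\mu_r\to\int\eta\,d\mu$. The supremum in Eq.~\eqref{eq:cap} may therefore be restricted to measures $u\varphi$ of the kind described in Lemma~2.

\emph{Condensate.} Let $K$ be as in Theorem~3(b), and let $F$ be real. Extend $U=\IM W^K_F$ and $U_0=\IM g$ by zero on $K$. Near $K$ in the upper half-plane we have $|U|\le CU_0$, because $\Phi$ is real and entire. Thus $U_0$ and $CU_0+U$ are continuous, zero on $K$, nonnegative near $K$, and harmonic off $K$. They are therefore subharmonic.

By the Riesz decomposition, $\eta-U_0$ and $C\eta+b-(CU_0+U)$ are Green potentials of positive measures on the upper part of $\partial K$, which lies in $\Gamma$. These measures have finite energy, since $\eta$ is integrable against them and their potentials are $O(\eta)$ on $K$. Hence $b-U$ is the potential of a difference $\mu_b$ of two such measures, and it equals $b$ on $\Gamma$. With Eq.~\eqref{S:charge} we obtain
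\begin{equation}\label{S:square}
D_K(F,F)=2\int b\,d\mu_b=2\cE(\mu_b),\qquad 2\int b\,d\mu-\cE(\mu)=\cE(\mu_b)-\cE(\mu-\mu_b)
\end{equation}
for every $\mu$ of finite energy on $\Gamma$. For $F=z$ the measure $\mu_b$ is positive, so $\cC(\Gamma)=D_K(z,z)=\cC(K)$.

The limit~\eqref{S:lim} has the variational form
\begin{equation}
D(F,F)=2\sup_{u\in L^2(\varphi)}\Big[2\int bu\,d\varphi-\cE(u\varphi)-\int\nu u^2d\varphi\Big].
\end{equation}
By Eq.~\eqref{S:square} it lies between $0$ and $D_K(F,F)$. By Lemma~2 it tends to $D_K(F,F)$ as $\max\nu\to0$. Polarization shows that $L\to L_K$ boundedly on compact sets. Equation~\eqref{S:gauss} then gives $\chi(k)\to e^{-k^2\cC(K)/2}$, the characteristic function of a circular Gaussian variable. This proves Theorem~3(b).

\section*{Far Tail of the Amplitude Distribution}

We show that
\begin{equation}\label{S:goal}
\kappa^{-2}\ln\chi(i\kappa)\longrightarrow\cC(\Gamma)/2\qquad(\kappa\to\infty).
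\end{equation}
Let $T:L^2(0,\kappa)\to L^2(\varphi)$ have the kernel $(e^{-i\tau\lambda}-e^{-i\tau\bar\lambda})/\sqrt{2\tau}$. Equations~\eqref{eq:gas} and \eqref{S:Lam} give $\Lambda=T^*(\nu+\cG)^{-1}T$. Since $c\le(\nu+\cG)^{-1}\le C$,
\begin{equation}\label{S:sand}
\det(1+cB)\le\chi(i\kappa)\le\det(1+CB),\qquad B=TT^* .
\end{equation}

\emph{Reduction to a Cauchy kernel.} Suppose first that $\eta\ge\eta_0>0$ on $\Gamma$, and let $Z$ have the kernel
\begin{equation}
Z(\lambda,\lambda')=\int_{-\infty}^\kappa e^{-i\tau(\lambda-\bar\lambda')}d\tau=\frac{e^{-i\kappa(\lambda-\bar\lambda')}}{-i(\lambda-\bar\lambda')} .
\end{equation}
For $1\le\tau\le\kappa$, apply $\frac12|a|^2-|a'|^2\le|a-a'|^2\le2|a|^2+2|a'|^2$ to the two terms of $T$, and note that $|e^{-i\tau\bar\lambda}|\le1$. The range $\tau<1$ contributes a bounded trace to both $B$ and $Z$. We obtain $B\le Z+Y_1$ and $Z/(4\kappa)\le B+Y_2$, with operators $Y_1,Y_2\ge0$ of trace $O(\kappa)$. For nonnegative operators, $\ln\det(1+B+Y)\le\ln\det(1+B)+\operatorname{tr}Y$. Hence
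\begin{equation}
\ln\det(1+cZ/\kappa)-O(\kappa)\le\ln\chi(i\kappa)\le\ln\det(1+CZ)+O(\kappa).
\end{equation}
For $a>0$, the Fredholm series and Cauchy's determinant formula give a sum of positive terms,
\begin{equation}\label{S:coul}
\det(1+aZ)=\sum_{m\ge0}\frac{a^m}{m!}\int\exp\Big[2\kappa\sum_{j=1}^m\eta_j-\sum_{j\ne l}G(\lambda_j,\lambda_l)\Big]\prod_{j=1}^m\frac{d\varphi(\lambda_j)}{2\eta_j}.
\end{equation}

\emph{Upper bound.} Fix $r<\eta_0$ and let $\Gamma_r$ be the closed $r$-neighborhood of $\Gamma$. Let $\mu$ be the sum of unit masses spread uniformly on the circles of radius $r$ about the $\lambda_j$. Superharmonicity of $G$ gives $\cE(\mu)\le\sum_{j\ne l}G(\lambda_j,\lambda_l)+\sum_j\ln(2\eta_j/r)$. Also $\int\eta\,d\mu=\sum_j\eta_j$, and Eq.~\eqref{eq:cap} applied to $\mu/\kappa$ gives $2\kappa\int\eta\,d\mu-\cE(\mu)\le\kappa^2\cC(\Gamma_r)/2$. Summing the series~\eqref{S:coul},
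\begin{equation}
\ln\det(1+aZ)\le\kappa^2\cC(\Gamma_r)/2+a/r .
\end{equation}
As $r\to0$, near-maximizers for $\cC(\Gamma_r)$ have bounded mass, their weak limit points lie on $\Gamma$, and $\cE$ is lower semicontinuous. Thus $\cC(\Gamma_r)\to\cC(\Gamma)$, which gives the upper bound in Eq.~\eqref{S:goal}.

\emph{Lower bound.} Take a nonzero bounded $u\ge0$, and keep only the term $m=\lceil\kappa\int u\,d\varphi\rceil$ in Eq.~\eqref{S:coul}, with $a=c/\kappa$. Use $d\varphi\ge u\,d\varphi/\|u\|_\infty$ and apply Jensen's inequality to the normalized product measure. This gives
\begin{equation}
\ln\det(1+cZ/\kappa)\ge\kappa^2\Big[2\int\eta u\,d\varphi-\cE(u\varphi)\Big]-O(\kappa\ln\kappa).
\end{equation}
By Lemma~2, the supremum of the bracket over $u$ is $\cC(\Gamma)/2$.

\emph{Spectra attached to the real axis.} If $\Gamma\cup\bar\Gamma$ is connected, the upper bound is Theorem~3(a), because $\cC(\Gamma)=\cC(K)$. For the lower bound, take $u$ as in Lemma~2, supported in $\eta\ge\eta_0$. Compressing $B$ to that region can only decrease the left side of Eq.~\eqref{S:sand}, and the preceding argument applies unchanged. This proves Eq.~\eqref{S:goal} in both cases.

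Finally, regard $\psi$ as a vector in $\mathbb R^2$. By rotation invariance and Eq.~\eqref{S:goal}, $h^{-2}\ln\av{e^{h\,\theta\cdot\psi}}\to\cC(\Gamma)|\theta|^2/2$ for every $\theta\in\mathbb R^2$. This limit is finite and differentiable, so the G\"artner--Ellis theorem~\cite{DZ} gives a large deviation principle for $\psi/h$, with speed $h^2$ and rate function $v\mapsto|v|^2/2\cC(\Gamma)$. Applied to the exterior of the unit disc, it yields Eq.~\eqref{eq:tail} and proves Theorem~4.

\end{document}
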